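\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{A Short Computation of Fourier--Mukai Transforms of Upward Flows}
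\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang proved that the Fourier--Mukai transform defined by Arinkin's sheaf takes a very stable upward flow of type $(1,\dots,1)$ to the mirror bundle proposed by Hausel and Hitchin. We give a short proof. After identifying the upward flow with a scheme of factorizations of polynomials, we compute the transform on the whole regular locus from one exact sequence and a lemma on exterior powers. The argument is the same for every rank, degree and genus $g\ge2$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Overview}
All schemes and stacks in this note are defined over $\CC$. Fix a smooth connected projective curve $C$ of genus $g\ge 2$, and let $h:M_{r,d}\to A$ be the Hitchin fibration \cite{Hi} on the moduli space of semistable Higgs bundles of rank $r$ and degree $d$. Its general fiber is a Jacobian, and the autoduality of Jacobians gives a Fourier--Mukai transform over an open subset of $A$ \cite{DP}. According to Kapustin and Witten \cite{KW}, this transform should exchange complex Lagrangians with hyperholomorphic sheaves.

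Hausel and Hitchin \cite{HH} proposed an explicit family of such pairs, and checked their proposal over a dense open set of smooth spectral curves in degree $-r(r-1)(g-1)$. Fang \cite{Fa} extended this to singular spectral curves and arbitrary degrees. Our aim is to give a short and direct proof of Fang's theorem.

\subsection{The kernels}
Let $\cM^s_{r,d}$ be the $\mu_r$-gerbe over the stable locus $M^s_{r,d}$ which carries a normalized universal Higgs bundle $(\EE,\Phi)$; see \S\ref{sec:gerbes}. It has open substacks $\cM^{\el}_{r,d}\subset\widetilde\cM^s_{r,d}$, on which the spectral curve is integral, respectively the Higgs field is generically regular. We let $(\cX,\cY)$ denote any one of the pairs
\begin{equation}\label{eq:pairs}
(\cM^{\el}_{r,d},\,\cM^{\el}_{r,e}),\qquad
(\cM^s_{r,d},\,\widetilde\cM^s_{r,e}),\qquad
(\widetilde\cM^s_{r,d},\,\cM^s_{r,e}).
\end{equation}
The Poincar\'e sheaf $\overline P$ on $\cX\times_A\cY$ is the maximal Cohen--Macaulay extension of the Poincar\'e line bundle. For the first pair it was constructed by Arinkin \cite{Ar}, and in arbitrary degrees by Maulik, Shen and Yin \cite[\S4]{MSY}. For the other two, which are transposes of each other, Arinkin's construction is carried out in \cite{Li} and \cite[\S2.1]{Fa}. The associated transform is
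\[
S_{\overline P}(-)=Rp_{2*}\bigl(p_1^*(-)\otimes^{L}\overline P\bigr).
\]

\subsection{Upward flows and their mirrors}
Let $\delta=(\delta_0,\dots,\delta_{r-1})$ be divisors on $C$, where $\delta_0=\sum n_c\,c$ is arbitrary and $\delta_1,\dots,\delta_{r-1}$ are effective with reduced sum. With $K$ the canonical bundle, put
\[
E_\delta=\bigoplus_{j=0}^{r-1}L_j,\qquad L_j=\cO_C(\delta_0+\dots+\delta_j)\otimes K^{-j}.
\]
The inclusions $L_j\subset L_{j+1}\otimes K$ define a Higgs field $\phi_\delta$. As in \cite{HH,Fa}, we take $\delta$ such that $(E_\delta,\phi_\delta)$ is stable, and we set $d=\deg E_\delta$. The \emph{upward flow} is
\[
W^+_\delta=\bigl\{(E,\phi)\in M_{r,d}:\ \lim_{\lambda\to0}(E,\lambda\phi)=(E_\delta,\phi_\delta)\bigr\}.
\]
Its preimage $\cW^+_\delta\subset\cM^s_{r,d}$ has a unique line bundle $\cO_{\cW^+_\delta}(-e)$ of $\mu_r$-weight $-e$. The proposed mirror is the vector bundle\footnote{We follow \cite[\S1]{HH}. The factor coming from $\delta_0$ is omitted from the displayed definition in \cite[\S1.2]{Fa}, but it is present in the proofs there.}
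\begin{equation}\label{eq:lambda}
\Lambda_\delta=\bigotimes_{c\in C}(\det\EE_c)^{\otimes n_c}\otimes\bigotimes_{i=1}^{r-1}\bigotimes_{c\in\delta_i}\bigwedge\nolimits^{r-i}\EE_c
\qquad\text{on }\cM^s_{r,e}.
\end{equation}

\subsection{Main result}
\begin{theorem}\label{main}
Let $g\ge2$, $r\ge1$ and $e\in\mathbb Z$. For each of the pairs $(\cX,\cY)$ in \eqref{eq:pairs},
\[
S_{\overline P}\bigl(\cO_{\cW^+_\delta}(-e)|_{\cX}\bigr)\cong\Lambda_\delta|_{\cY}.
\]
\end{theorem}

The first pair gives \cite[Theorem 0.3]{Fa}. The second gives \cite[Corollary 0.3.1]{Fa}, without the hypothesis $(r,g)\ne(2,2)$ made there. The third gives the isomorphism on all of $\cM^s_{r,e}$.

The proof in \cite{Fa} works over two open subsets of $A$. Where the spectral cover is unramified above the marked points, it uses a theorem of the square for twisted Poincar\'e sheaves. Where the spectral curve is smooth, it uses the inverse transform and Mukai's theory of homogeneous bundles. A computation of degrees of discriminants then shows that the two sets cover $A$ up to codimension two.

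We do not shrink $A$ at all. Instead we ask that the Higgs bundle in the \emph{second} factor be regular. The kernel is then a determinant of cohomology along the entire upward flow, and one computation treats all spectral curves at once. None of the tools just listed is needed, nor is the multiplicity formula of \cite{HH}. Beyond the definition of the transform, we use no result of \cite{Fa}.

\subsection{Relation to earlier work}
Several ideas below come from elsewhere. Hausel and Hitchin obtain upward flows from a Hitchin section by Hecke transformations, and characterize them by filtrations \cite[\S\S3--4]{HH}. Proposition~\ref{structure} is a form of their description which holds over all of $A$; compare \cite[Proposition 5.18]{HH} and the relation with Grassmannians in \cite[\S3.2]{Ha}. Lemma~\ref{wedge} is essentially a theorem of Laksov and Thorup \cite{LT1,LT2}, which grew out of work of Gatto \cite{Ga}. We prove both statements in full. Exterior powers also appear in Arinkin's formula for his sheaf on curvilinear subschemes \cite[\S4.2]{Ar}. Our last step, which shows that the transform is locally free and extends an isomorphism across codimension two, follows the idea of \cite[\S4.2]{Fa}.

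Theorem~\ref{main} is an instance of the expected exchange of Hecke and Wilson operators \cite{KW,DP}, which we do not use. For recent work on Hecke operators and Arinkin's sheaf over reduced spectral curves, see \cite{To1,To2}.

\section{Background}

\subsection{Higgs bundles and spectral curves}
The Hitchin base $A=\bigoplus_{i=1}^rH^0(C,K^i)$ has dimension $N:=r^2(g-1)+1$. We view $a\in A$ as a monic polynomial $\chi_a=x^r+a_1x^{r-1}+\dots+a_r$ in the tautological one-form $x$ on $T^*C$. Its zero scheme is the spectral curve $\widetilde C_a$. These curves form a finite flat cover $\pi:\widetilde C\to C\times A$, and we write $\pi$ also for its base changes. Sorting by degree in $x$ gives
\begin{equation}\label{eq:degree}
\pi_*\cO_{\widetilde C_a}=\cO_C\oplus K^{-1}\oplus\dots\oplus K^{-(r-1)}.
\end{equation}
In particular $\widetilde C_a$ is connected.

A Higgs bundle with characteristic polynomial $\chi_a$ is the pushforward of a sheaf on $\widetilde C_a$, with Higgs field given by multiplication by $x$ \cite{BNR}. It is \emph{regular} if this sheaf is invertible, and \emph{generically regular} if the sheaf is invertible outside a finite set. A superscript $\reg$ will denote the open locus of regular Higgs bundles. On a reduced spectral curve the sheaves in question are torsion-free of rank one, so on a smooth one they are all invertible. We need two standard facts.

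\begin{fact}[\cite{Hi,La,Ni}]\label{basic}
The general spectral curve is smooth. The variety $M^s_{r,d}$ is smooth of pure dimension $2N$, and $h:M^s_{r,d}\to A$ is flat of relative dimension $N$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.3]{MRV}; see \cite{AIK} for integral curves}]\label{dense}
On a connected reduced projective curve with planar singularities, the line bundles are dense in the moduli scheme of simple torsion-free sheaves of rank one.
\end{fact}

\subsection{Gerbes and universal sheaves}\label{sec:gerbes}
Fix $c_0\in C$. The stack $\cM^s_{r,d}$ parametrizes stable Higgs bundles $(E,\phi)$ together with a trivialization of $\det E_{c_0}$. The automorphisms of such an object are the scalars in $\mu_r$, so $\cM^s_{r,d}$ is a $\mu_r$-gerbe over $M^s_{r,d}$. Its universal Higgs bundle $(\EE,\Phi)$ has weight one. We write $\cF^d$ for the corresponding sheaf on $\widetilde C\times_A\cM^s_{r,d}$.

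The only property of upward flows that we quote comes from Bia{\l}ynicki-Birula theory.

\begin{fact}[{\cite[Propositions 2.1 and 2.10]{HH}}]\label{bb}
The upward flow $W^+_\delta$ is a locally closed subvariety of $M^s_{r,d}$, isomorphic to $\Aff^N$.
\end{fact}

Line bundles and $\mu_r$-gerbes on $\Aff^N$ are trivial. Hence $\cW^+_\delta\cong W^+_\delta\times B\mu_r$, and this stack has exactly one line bundle of each weight, up to isomorphism.

\section{The Poincar\'e sheaf}

For a flat family $\mathcal H$ of coherent sheaves on a family of projective curves $p$, let $\cD(\mathcal H)=\det Rp_*\mathcal H$. This line bundle commutes with base change and is multiplicative in short exact sequences. On spectral curves we have $\cD(\mathcal H)=\cD(\pi_*\mathcal H)$.

Since $\cF^e$ is invertible over $\cY^{\reg}$, the formula
\begin{equation}\label{eq:P}
P=\cD(\cF^d\otimes\cF^e)\otimes\cD(\cF^e)^{-1}\otimes\cD(\cF^d)^{-1}\otimes\cD(\cO_{\widetilde C})
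\end{equation}
defines a line bundle on $\cX\times_A\cY^{\reg}$. Here and below we omit evident pullbacks.

\begin{definition}\label{def:P}
The \emph{Poincar\'e sheaf} $\overline P$ is the maximal Cohen--Macaulay coherent sheaf on $\cX\times_A\cY$ whose restriction to $\cX\times_A\cY^{\reg}$ is $P$.
\end{definition}

Our proof applies to any sheaf with these two properties, so the construction of $\overline P$ plays no role.

The group $\mu_r$ of the first factor acts on $\overline P$ with weight $e$. Indeed, at a pair $(F,F')$ of line bundles on a smooth spectral curve, the weight of \eqref{eq:P} is
\[
\chi(F\otimes F')-\chi(F)=\deg F'=e+r(r-1)(g-1)\equiv e\pmod r.
\]
Such pairs are dense by Fact~\ref{basic}, and a maximal Cohen--Macaulay sheaf has no nonzero summand with nowhere dense support.

\section{Upward flows as schemes of factorizations}

Put $\Sigma=\delta_1+\dots+\delta_{r-1}$ and $L=\cO_C(\delta_0+\Sigma)$. For $c\in\delta_i$ with $i\ge1$, set $k_c=r-i$ and choose bases of the lines $K_c$ and $L_c$. Evaluating $\chi_a$ at $c$ then gives a monic polynomial $\chi_c\in\cO(A)[x]$ of degree $r$. Let $Z_c\to A$ be the scheme of factorizations
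\[
\chi_c=u_cv_c,\qquad u_c,v_c\text{ monic},\quad\deg u_c=k_c,\quad\deg v_c=i.
\]
Let $Z$ be the fiber product over $A$ of the $Z_c$ for $c\in\Sigma$.

Multiplication of monic polynomials of degrees $k$ and $r-k$ is the map
\begin{equation}\label{eq:mult}
\Aff^k\times\Aff^{r-k}=\Aff^r/(\mathfrak S_k\times\mathfrak S_{r-k})\longrightarrow\Aff^r/\mathfrak S_r=\Aff^r.
\end{equation}
It is finite and flat of degree $\binom rk$, and \'etale over the polynomials with distinct roots. Thus $Z\to A$ is finite and flat. It is \'etale over the point $x^r-\omega^r$, for any $\omega\in H^0(C,K)$ with no zero on $\Sigma$, and so it is generically \'etale. It follows that $Z$ is reduced of pure dimension $N$.

The fiber of $\widetilde C\times_AZ$ above $c\in\Sigma$ has structure sheaf $\cO_Z[x]/(\chi_c)$. We may therefore define
\[
\cG=\ker\Bigl(\pi^*L\twoheadrightarrow\bigoplus_{c\in\Sigma}\cO_Z[x]/(v_c)\Bigr).
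\]
As the kernel of a surjection of $Z$-flat sheaves, $\cG$ is $Z$-flat and its formation commutes with base change. So $\pi_*\cG$ is a family of rank $r$ Higgs bundles parametrized by $Z$. Since $(v_c)/(\chi_c)\cong\cO_Z[x]/(u_c)$, there is an exact sequence of $Z$-flat sheaves
\begin{equation}\label{eq:key}
0\longrightarrow\pi^*\cO_C(\delta_0)\longrightarrow\cG\longrightarrow\bigoplus_{c\in\Sigma}\cO_Z[x]/(u_c)\longrightarrow0.
\end{equation}

\begin{proposition}\label{structure}
The family $\pi_*\cG$ defines an isomorphism $Z\xrightarrow{\sim}W^+_\delta$ over $A$.
\end{proposition}

\begin{proof}
\emph{Step 1: the family lies in $W^+_\delta$.} Let $(E,\phi)$ be the Higgs bundle at a closed point $z\in Z$. By \eqref{eq:degree}, it is a subsheaf of $\pi_*\pi^*L=\bigoplus_{j=0}^{r-1}L\otimes K^{-j}$. For $j\in\mathbb Z$, let $E_j\subset E$ be the subbundle of sections of degree at most $j$ in $x$. Then $\phi(E_j)\subset E_{j+1}\otimes K$.

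Let $0\le j<r$. Near a point $c\in\delta_i$ with $i\ge1$, a polynomial of degree at most $j$ lies in $E$ exactly when its value at $c$ is divisible by $v_c$. For $j<i$ this says that it vanishes at $c$. For $j\ge i$ the coefficient of $x^j$ can be arbitrary. Hence
\[
E_j/E_{j-1}=L\Bigl(-\sum_{i>j}\delta_i\Bigr)\otimes K^{-j}=L_j,
\]
and multiplication by $x$ induces the inclusions $L_j\subset L_{j+1}\otimes K$. That is, $\gr(E,\phi)=(E_\delta,\phi_\delta)$.

The Rees bundle $\bigoplus_j\lambda^jE_j$ on $C\times\Aff^1$, with Higgs field $\lambda\phi$, has fiber $(E,\lambda\phi)$ at $\lambda\ne0$ and fiber $(E_\delta,\phi_\delta)$ at $\lambda=0$. Stability is open, so $(E,\phi)$ is stable and lies in $W^+_\delta$. As $Z$ is reduced, we obtain a morphism $Z\to W^+_\delta$ over $A$.

\emph{Step 2: this morphism is injective.} Let $\theta:(E,\phi)\to(E',\phi')$ be an isomorphism between the Higgs bundles at $z$ and $z'$. They have the same spectral curve, so they are subsheaves of the same Higgs bundle $\pi_*\pi^*L$. Let $s$ be the least integer such that $\theta(E_j)\subset E'_{j+s}$ for all $j$. Then $\theta$ induces a nonzero endomorphism of $(E_\delta,\phi_\delta)$ which raises the grading by $s$. By stability this endomorphism is a scalar. So $s=0$, and after rescaling $\theta$ is the identity on $E_0=E_0'=L_0$.

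Away from $\Sigma$, the subsheaf $L_0$ generates $\pi_*\pi^*L$ under the Higgs field, so $\theta$ is the identity there. Hence $E=E'$ as subsheaves of $\pi_*\pi^*L$. The quotient $\bigoplus_c\CC[x]/(v_c)$ determines each $v_c$, and therefore $z=z'$.

\emph{Step 3: it is an isomorphism.} The morphism is finite because $Z$ is finite over $A$. Each irreducible component of $Z$ has dimension $N$, and so maps onto $W^+_\delta\cong\Aff^N$. By Step 2 there is only one component. A finite bijection of complex varieties with normal target is an isomorphism, by Zariski's main theorem.
\end{proof}

In particular $W^+_\delta$ is finite over $A$, hence closed in $M_{r,d}$. Its points are generically regular, since $\cG$ is invertible away from $\Sigma$. Thus $\cW^+_\delta\times_A\cY$ is a closed substack of $\cX\times_A\cY$ for each pair in \eqref{eq:pairs}.

As $Z\cong\Aff^N$, we can trivialize the determinant of $(\pi_*\cG)_{c_0}$. This gives a section $w:Z\to\cW^+_\delta$ of the gerbe, along which $\cF^d$ pulls back to $\cG$.

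\section{Proof of the main theorem}

Let $q:Z\times_A\cY\to\cY$ be the projection, which is finite and flat, and put
\[
\mathcal V=q_*(w\times\id)^*\overline P.
\]
We first compute $\mathcal V$ on $\cY^{\reg}$. We then check that $\mathcal V$ is the transform, and that it is determined by this restriction.

\subsection{Proof over the regular locus}

\begin{lemma}[cf.\ \cite{LT1,LT2}]\label{wedge}
Let $R$ be a $\CC$-algebra, $\chi\in R[x]$ a monic polynomial of degree $r$, and $V$ an invertible $R[x]/(\chi)$-module. Let $R'$ be the $R$-algebra carrying the universal factorization $\chi=uv$ into monic polynomials with $\deg u=k$, and put $Q=V\otimes_{R[x]}R'[x]/(u)$. Then the natural map
\[
\rho:\bigwedge\nolimits^k_RV\longrightarrow\bigwedge\nolimits^k_{R'}Q
\]
is an isomorphism of $R$-modules.
\end{lemma}

\begin{proof}
We may assume that $R$ is local. Then $R[x]/(\chi)$ is semilocal, so we may take $V=R[x]/(\chi)$ and $Q=R'[x]/(u)$. The target of $\rho$ is the free $R'$-module on $1\wedge x\wedge\dots\wedge x^{k-1}$, and this generator lies in the image.

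For $\lambda\in\CC$, the map $\rho$ intertwines the operator $\bigwedge^k(\lambda-x)$ with multiplication by $\det(\lambda-x\mid Q)=u(\lambda)$. So the image of $\rho$ is an $R$-submodule stable under every $u(\lambda)$. These elements generate the $R$-algebra $R'$: they give the coefficients of $u$ by interpolation, and then those of $v$ by division. Hence $\rho$ is surjective. By \eqref{eq:mult}, its source and target are both free of rank $\binom rk$ over $R$, so it is bijective.
\end{proof}

\begin{proposition}\label{regular}
There is an isomorphism $\mathcal V|_{\cY^{\reg}}\cong\Lambda_\delta|_{\cY^{\reg}}$.
\end{proposition}

\begin{proof}
We work over $\cY^{\reg}$, where $\cF^e$ is invertible and $\pi_*\cF^e=\EE$. Tensor \eqref{eq:key} with $\cF^e$ and push forward by $\pi$. This gives an exact sequence on $C\times(Z\times_A\cY^{\reg})$,
\begin{equation}\label{eq:tensored}
0\longrightarrow\EE(\delta_0)\longrightarrow\pi_*(\cG\otimes\cF^e)\longrightarrow\bigoplus_{c\in\Sigma}Q_c\longrightarrow0.
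\end{equation}
Here $Q_c=\EE_c/u_c(\Phi_c)\EE_c$ is placed at the point $c$. It is pulled back from a vector bundle of rank $k_c$ on $Z_c\times_A\cY^{\reg}$.

Now pull back \eqref{eq:P} by $w\times\id$. Its last two factors come from $Z\cong\Aff^N$, so they are trivial. Therefore
\begin{align*}
(w\times\id)^*P&\cong\cD(\cG\otimes\cF^e)\otimes\cD(\cF^e)^{-1}\\
&\cong\cD(\EE(\delta_0))\otimes\cD(\EE)^{-1}\otimes\bigotimes_{c\in\Sigma}\det Q_c\\
&\cong\bigotimes_{c\in C}(\det\EE_c)^{\otimes n_c}\otimes\bigotimes_{c\in\Sigma}\det Q_c.
\end{align*}
The second line uses \eqref{eq:tensored}. The third uses the sequences $0\to\EE(D-c)\to\EE(D)\to\EE_c\to0$, for divisors $D$ on $C$, to add or remove one point at a time.

The morphism $q$ is the fiber product of the affine morphisms $q_c:Z_c\times_A\cY^{\reg}\to\cY^{\reg}$. By the projection and K\"unneth formulas,
\[
\mathcal V|_{\cY^{\reg}}\cong\bigotimes_{c\in C}(\det\EE_c)^{\otimes n_c}\otimes\bigotimes_{c\in\Sigma}q_{c*}\det Q_c.
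\]
The quotient map $q_c^*\EE_c\to Q_c$ induces a morphism $\bigwedge^{k_c}\EE_c\to q_{c*}\det Q_c$. On an affine chart of $\cY^{\reg}$ this is the map $\rho$ of Lemma~\ref{wedge}, with $V$ the restriction of $\cF^e$ to the fiber above $c$. So it is an isomorphism, and we obtain \eqref{eq:lambda}.
\end{proof}

\subsection{Extension across codimension two}

\begin{lemma}\label{bundle}
We have $S_{\overline P}(\cO_{\cW^+_\delta}(-e)|_{\cX})\cong\mathcal V$, and $\mathcal V$ is a vector bundle on $\cY$.
\end{lemma}

\begin{proof}
By Facts~\ref{basic} and~\ref{bb}, the substack $\cW^+_\delta\cap\cX$ of $\cX$ is cut out \'etale locally by a regular sequence of length $N$. The stacks $\cX\times_A\cY$ and $\cW^+_\delta\times_A\cY$ have pure dimensions $3N$ and $2N$. So at each closed point of the latter, the sequence pulls back to part of a system of parameters of the former. It is therefore regular on the maximal Cohen--Macaulay sheaf $\overline P$. By the Koszul resolution,
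\[
p_1^*\bigl(\cO_{\cW^+_\delta}(-e)|_{\cX}\bigr)\otimes^L\overline P
\]
is concentrated in degree zero, and is a maximal Cohen--Macaulay sheaf on $\cW^+_\delta\times_A\cY$.

The section $w$ identifies this stack with $B\mu_r\times(Z\times_A\cY)$. The group $\mu_r$ acts on our sheaf with weight $-e+e=0$, so its pushforward to $Z\times_A\cY$ is $(w\times\id)^*\overline P$. Since $q$ is finite, the transform is the sheaf $\mathcal V$, and it is Cohen--Macaulay of dimension $2N$. As $\cY$ is smooth of dimension $2N$, the Auslander--Buchsbaum formula shows that $\mathcal V$ is locally free.
\end{proof}

\begin{lemma}\label{codim}
The non-regular locus has codimension at least two in $M^s_{r,e}$.
\end{lemma}

\begin{proof}
This locus has no points over smooth spectral curves. The singular reduced spectral curves form a set of dimension at most $N-1$. Stable sheaves on such a curve form an open subset of the simple ones, so by Facts~\ref{basic} and~\ref{dense} the non-regular part of each fiber has dimension at most $N-1$. This contributes dimension at most $2N-2$.

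As $h$ is flat, it remains to see that the non-reduced spectral curves have codimension at least two in $A$. For such a curve $\chi_a=\psi^2\psi'$, where $\psi$ and $\psi'$ belong to the Hitchin bases of ranks $s\ge1$ and $r-2s\ge0$. These pairs depend on at most $(s^2+(r-2s)^2)(g-1)+2$ parameters. The codimension is thus at least
\[
s(4r-5s)(g-1)-1\ \ge\ 3s^2(g-1)-1\ \ge\ 2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{bundle}, the transform is the vector bundle $\mathcal V$. Let $j:\cY^{\reg}\hookrightarrow\cY$ be the inclusion. The stack $\cY$ is smooth, and the complement of $\cY^{\reg}$ has codimension at least two by Lemma~\ref{codim}. Hartogs' theorem and Proposition~\ref{regular} now give
\[
\mathcal V\cong j_*j^*\mathcal V\cong j_*j^*(\Lambda_\delta|_{\cY})\cong\Lambda_\delta|_{\cY}.\qedhere
\]
\end{proof}

\end{document}
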